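\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Ohsawa measure without analytic singularities]{The Ohsawa measure of log canonical pairs \\ with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
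For log canonical pairs with analytic singularities, Kim determined which holomorphic functions are $L^2$ with respect to the Ohsawa measure. We determine them for arbitrary quasi-plurisubharmonic weights. The limit defining the Ohsawa measure always exists, and on each maximal log canonical center it is the direct image of a residue measure on any one quasi-monomial log canonical place. The $L^2$ condition is then a multiplier ideal condition on that place. Kim's vanishing condition remains necessary, but it is no longer sufficient.
\end{abstract}

\maketitle

\section{Introduction}

An $L^2$ extension theorem extends a holomorphic function $s$ from a subvariety $Y$ of a complex manifold $X$, provided that a certain norm of $s$ is finite. In the theorems of Ohsawa \cite{O01} and Demailly \cite{D15}, both $Y$ and the norm come from a quasi-plurisubharmonic (quasi-psh) function $\Psi$. To apply them, one has to know which $s$ have finite norm.

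Let $\JJ(\Psi)$ be the ideal sheaf of germs $f$ with $|f|^2e^{-\Psi}$ locally integrable. The pair $(X,\Psi)$ is \emph{log canonical} (lc) if $\JJ(c\Psi)=\OO_X$ for all $c<1$. The zero set $Y$ of $\JJ(\Psi)$ is the \emph{non-klt locus}, and its irreducible components are the \emph{maximal lc centers}.

\begin{definition}[cf. \cite{O01,D15,ZZ}]
Fix a smooth volume form $dV$ on $X$ and put
$$\sigma_t=\mathbf 1_{\{-t-1<\Psi<-t\}}\,e^{-\Psi}dV .$$
The \emph{Ohsawa measure} $dV[\Psi]$ is the limit of $\sigma_t$ as $t\to+\infty$. The \emph{restricted multiplier ideal} $\JJ'(\Psi)_x$ consists of the germs $f$ such that $\limsup_{t\to\infty}\int_U|f|^2d\sigma_t<\infty$ for some neighborhood $U$ of $x$.
\end{definition}

If $\Psi$ has analytic singularities, the limit can be computed on a log resolution \cite{D15}. For lc pairs of this kind, Kim \cite{K21} proved that $s$ is locally $L^2$ for $dV[\Psi]$ if and only if it vanishes on the non-maximal lc centers and on the maximal ones with more than one lc place.

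Zhou and Zhu \cite{ZZ} proved an optimal extension theorem without assuming analytic singularities. There is no log resolution in that setting, and their norm is defined by an upper limit. Kim and Wang \cite{KW} studied the finiteness of this upper limit for toric functions with an isolated lc singularity, in terms of the Newton convex body. To our knowledge, the general case of the following question has remained open.

\medskip
\noindent\textbf{Question.} \emph{Let $(X,\Psi)$ be an lc pair with no assumption on the singularities of $\Psi$. Does the Ohsawa measure exist, and which functions are $L^2$ with respect to it?}
\medskip

We answer both parts. The first does not even need log canonicity.

\begin{theorem}\label{exist}
Let $\Psi$ be any quasi-psh function on a complex manifold.
\begin{enumerate}
\item If $f$ is a section of $\JJ'(\Psi)$ on an open set, then $|f|^2\sigma_t$ converges weakly on that set.
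\item If $f\notin\JJ'(\Psi)_x$, then $\int_U|f|^2d\sigma_t\to\infty$ for every neighborhood $U$ of $x$.
\item The ideal sheaf $\JJ'(\Psi)$ is coherent.
\end{enumerate}
\end{theorem}

Now let $(X,\Psi)$ be lc. By Kim and Koll\'ar \cite{KK}, after shrinking $X$ around any given point, each maximal lc center $Z$ has a quasi-monomial lc place $v$. It is carried by a stratum $S$ of a simple normal crossing (snc) divisor on a modification $q:X'\to X$, with $q(S)=Z$. In Section 2 we degenerate $\Psi$ to the normal bundle of $S$ and obtain a \emph{residue measure} on $S$, locally of the form
$$\nu_v=|j_v|^2e^{-\phi_v}\cdot(\text{smooth volume form}).$$
Here $j_v\not\equiv0$ is holomorphic and comes from the Jacobian of $q$, while $\phi_v$ is quasi-psh or identically $-\infty$. We choose \emph{any one} lc place $v_Z$ for each $Z$, with data $q_Z,S_Z,\nu_Z,j_Z,\phi_Z$.

\begin{theorem}\label{formula}
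Let $(X,\Psi)$ be an lc pair and put $\mu=\sum_Z(q_Z)_*\nu_Z$. A germ $f$ lies in $\JJ'(\Psi)_x$ if and only if $|f|^2\mu$ is finite near $x$. In that case $|f|^2\sigma_t\to|f|^2\mu$ weakly near $x$.
\end{theorem}

Taking $f=1$, we see that $\sigma_t\to\mu$ wherever $\mu$ is locally finite. For any neighborhood $U$ of any other point, $\sigma_t(U)\to\infty=\mu(U)$. In this sense $dV[\Psi]=\mu$. The measure puts no mass on $Y_{\rm sing}$.

\begin{theorem}\label{infinite}
Let $(X,\Psi)$ be an lc pair. If a maximal lc center $Z$ has non-unique lc places, then every nonempty open subset of $Z$ has infinite Ohsawa measure.
\end{theorem}

Our main result is the following criterion, in which $\JJ(-\infty):=0$.

\begin{theorem}\label{main}
Let $(X,\Psi)$ be an lc pair, with $\Psi$ an arbitrary quasi-psh function, and let $s$ be a holomorphic function on $Y$. The following are equivalent.
\begin{enumerate}
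\item $s$ is locally $L^2$ with respect to $dV[\Psi]$ at every point of $Y$.
\item For each maximal lc center $Z$, the function $j_Z\cdot(s\circ q_Z)|_{S_Z}$ lies in $\JJ(\phi_Z)$ at every point of $S_Z$.
\end{enumerate}
These conditions imply:
\begin{enumerate}
\item[(3)] $s$ vanishes on all non-maximal lc centers, and on all maximal lc centers with non-unique lc places.
\end{enumerate}
\end{theorem}

For analytic singularities (2) reduces to (3), and we recover the theorem of \cite{K21} (Remark \ref{recover}). In general (3) does not imply (1). This failure already occurs among toric functions, the setting of \cite{KW}, and we claim no novelty for it. Example \ref{any} shows that any psh function can occur as $\phi_Z$ while the valuations of $\Psi$ stay fixed. So (2) cannot be replaced by a condition on the valuations of $\Psi$.

Demailly and Koll\'ar \cite{DK} conjectured, and Guan and Zhou \cite{GZb} proved, that the quantity in the next statement has a positive lower limit. We find that it converges.

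\begin{corollary}\label{volume}
Let $\varphi$ be psh near $0\in\CC^n$, and assume that $c=\sup\{c': e^{-c'\varphi}\text{ is integrable near }0\}$ is finite. For every small ball $B$ centered at $0$, the quantity $e^{ct}\operatorname{Vol}(B\cap\{\varphi<-t\})$ has a limit in $(0,\infty]$ as $t\to\infty$.
\end{corollary}

The proofs rest on two steps. First, strong openness shows that a function has asymptotically the same norm on the sublevel sets of $\Psi$ as its minimal extensions (Proposition \ref{compare}). Second, the norm of a minimal extension is bounded by the residue measure of a single place (Proposition \ref{key}). This inversion of adjunction replaces the connectedness theorem used in \cite{K21}. Its proof adapts the method of Berndtsson and Lempert \cite{BL}, from whom we also take the weight $w$ below, to domains shrinking to a quasi-monomial valuation.

Beyond the lc case we prove only Theorem \ref{exist}. An analogue of Theorem \ref{formula} would require quasi-monomial valuations computing higher jumping numbers. Their existence is a conjecture of Jonsson and Musta\c{t}\u{a} \cite{JM12}, still open as far as we know (cf. \cite{XZ}).

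Section 2 constructs the residue measure. Section 3 proves Theorem \ref{exist}, and Section 4 proves the remaining results.

\section{Log canonical places}

We use the following conventions and standard facts.
\begin{itemize}
\item $d\lambda$ is Lebesgue measure, $0\cdot\infty=0$, and weak convergence is tested on compactly supported continuous functions.
\item We write $F\sim f$ if $F-f$ is a section of $\JJ(\Psi)$. By coherence, this relation is preserved under locally uniform limits.
\item (Strong openness \cite{GZa}.) On a relatively compact open set, $\JJ(p'\Psi)=\JJ(\Psi)$ for some $p'>1$.
\item $L^2$ holomorphic functions extend across nowhere dense analytic sets.
\end{itemize}
If $(X,\Psi)$ is lc, then $\JJ(\Psi)$ is radical, so $F\sim f$ just means $F=f$ on $Y$. Indeed, if $f^m\in\JJ(p'\Psi)$ with $m\ge2$, apply H\"older's inequality to
$$|f|^2e^{-\Psi}=(|f|^{2m}e^{-p'\Psi})^{1/m}(e^{-c\Psi})^{1-1/m},\qquad c=\tfrac{m-p'}{m-1}<1 .$$
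Given $p>1$, we put
$$w(\eta)=e^{-p\max(\eta,0)},\qquad c_p=\frac p{p-1},\qquad \kappa_t=e^t\,w(\Psi+t)\,dV .$$
Note that $w(\eta)=\int_0^\infty pe^{-pb}\,\mathbf 1_{\{\eta<b\}}\,db$.

\subsection{Places and centers}
Let $(X,\Psi)$ be lc. A \emph{place} $v$ over an open set $X_0\subset X$ consists of the following data:
\begin{itemize}
\item a projective modification $q:X'\to X_0$ with $X'$ smooth, and an snc divisor $D$ containing the exceptional locus;
\item a connected component $S$ of an intersection $E_1\cap\dots\cap E_\ell$ of components of $D$, with $\ell\geq1$;
\item positive numbers $\alpha_1,\dots,\alpha_\ell$, linearly independent over $\QQ$, with $\sum a_i\alpha_i=1$, where $a_i=1+\ord_{E_i}K_{X'/X}$.
\end{itemize}
Its \emph{center} is $q(S)$. Coordinates $(z,y)\in\CC^\ell\times\CC^{n-\ell}$ at a point of $S$ are \emph{adapted} if $E_i=\{z_i=0\}$. If $h\circ q=\sum_\beta h_\beta(y)z^\beta$, we put $v(h)=\min\{\langle\alpha,\beta\rangle:h_\beta\not\equiv0\}$. So $v$ is a quasi-monomial valuation, normalized to have log discrepancy $1$.

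\begin{definition}
The place $v$ is an \emph{lc place} if, near each point of $S$,
\begin{equation}\label{lcplace}
\Psi\circ q\le\max_i\alpha_i^{-1}\log|z_i|^2+O(1).
\end{equation}
A maximal lc center $Z$ has \emph{non-unique lc places} if, over some open set $X_0$, one irreducible component of $Z\cap X_0$ is the center of two lc places $v,v'$ with $v(h)\ne v'(h)$ for some $h\in\OO(X_0)$.
\end{definition}

Condition \eqref{lcplace} says that the Kiselman number $v(\Psi)$ reaches the log discrepancy. The case $\ell=1$ is that of a divisor of discrepancy $-1$, as in \cite{K21}.

For a prime divisor $E$ over $X$, let $A(E)$ be its log discrepancy and $E(\Psi)$ the generic Lelong number along $E$, normalized by $E(\log|h|^2)=\ord_Eh$. Following \cite{KK}, an irreducible analytic set $C$ is an \emph{lc center} if $\inf_E(A(E)-E(\Psi))=0$, where $E$ runs over the divisors with center $C$. It is \emph{non-maximal} if it is properly contained in a component of $Y$.

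\begin{proposition}[\cite{KK}, based on \cite{JM12,JM14,X20}]
After shrinking $X$ around a given point $x$, every maximal lc center is the center of an lc place over $X$.
\end{proposition}

\begin{proof}
We recall how this local form follows from the cited results. Assume that $\Psi$ is psh. Let $g=(g_1,\dots,g_k)$ generate the prime ideal $\mathfrak p\subset\OO_{X,x}$ of a branch $Z$ of $Y$, and put $\Psi'=\max(\Psi,N\log|g|^2)$. Then
$$e^{-\Psi}\le e^{-\Psi'}+|g|^2e^{-(1+1/N)\Psi}.$$
So for large $N$, the lc function $\Psi'$ is still non-klt along $Z$.

As in \cite{JM14}, the ideals $\mathfrak b_m=\JJ(m\Psi')(\OO_{X,x})_{\mathfrak p}\supset\mathfrak p^{Nm}(\OO_{X,x})_{\mathfrak p}$ form a subadditive sequence of controlled growth with log canonical threshold $1$. Conjecture E of \cite{JM14} states that the threshold of such a sequence is computed by a quasi-monomial valuation $v$. It is equivalent to Conjecture C there, which is proved in \cite{X20}.

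The valuation $v$ is centered at $\mathfrak p$. By \cite[Lemma 3.6]{JM12}, it has $\QQ$-independent weights on a projective snc model over $\operatorname{Spec}\OO_{X,x}$, and this model spreads out over a neighborhood of $x$. Finally $v(\Psi)\ge v(\Psi')\ge v(\mathfrak b_\bullet)=1$, which gives \eqref{lcplace}.
\end{proof}

\subsection{The residue measure}
Let $v$ be an lc place, and assume for now that $\Psi$ is psh. Take an adapted chart $\{|z_i|<\epsilon\}\times U$, with $U$ connected, on which \eqref{lcplace} holds. Write
$$q^*dV=\gamma\,|j|^2\,\omega(z)\,d\lambda(y),\qquad \omega=\prod_i|z_i|^{2a_i-2}d\lambda(z),$$
where $\gamma>0$ is smooth and $j$ is an equation of $K_{X'/X}-\sum(a_i-1)E_i$. Put $j_v=j|_S$, and for $\tau\in\CC$ and $t\in\RR$ put
$$\delta_\tau(z,y)=(e^{-\tau\alpha_1/2}z_1,\dots,e^{-\tau\alpha_\ell/2}z_\ell,y),\qquad \Psi^{(t)}=\Psi\circ q\circ\delta_t+t .$$
Then $\delta_t^*\omega=e^{-t}\omega$, and $\Psi^{(t)}\le\max_i\alpha_i^{-1}\log|z_i|^2+C$ with $C$ independent of $t$. The torus $\mathbf T=(S^1)^\ell$ acts on $z$.

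\begin{lemma}\label{tangent}
As $t\to\infty$, either $\Psi^{(t)}$ tends locally uniformly to $\Psi_v:\equiv-\infty$, or it converges in $L^1_{\rm loc}(\CC^\ell\times U)$ to a $\mathbf T$-invariant psh function $\Psi_v$. In both cases $\Psi_v\circ\delta_t=\Psi_v-t$.
\end{lemma}

\begin{proof}
The function $\max_{\vartheta\in\mathbf T}\Psi^{(t)}(\vartheta z,y)$ is psh in $(z,y)$. It is convex and bounded above in $t$, so it decreases to a limit $\Psi_v$. This limit is $\mathbf T$-invariant and satisfies $\Psi_v\circ\delta_t=\Psi_v-t$. If $\Psi_v\equiv-\infty$, we are done.

Otherwise, every sequence $t_k\to\infty$ has a subsequence along which $\Psi^{(t_k)}$ converges in $L^1_{\rm loc}$ to a psh function $\Phi\le\Psi_v$. For fixed $(z,y)$, the function $\tau\mapsto\Phi(\delta_\tau(z,y))+\re\tau$ is subharmonic and bounded above on $\CC$, hence constant. The maps $\delta_\tau$ with $\tau\in i\RR$ are dense in $\mathbf T$ by Kronecker's theorem, so $\Phi$ is $\mathbf T$-invariant. Hartogs' lemma on a $\mathbf T$-orbit now gives $\Psi_v\le\Phi$.
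\end{proof}

\begin{definition}
The \emph{residue measure} of $\Psi$ along $v$ is
$$\nu_v=\gamma(0,y)\,|j_v(y)|^2e^{-\phi_v(y)}d\lambda(y),\qquad\text{where}\quad e^{-\phi_v(y)}=\int_{\{z\,:\,\Psi_v(z,y)<0\}}\omega\ \in(0,\infty].$$
\end{definition}

By homogeneity, $\{\Psi_v(\cdot,y)<b\}$ has $\omega$-measure $e^{b-\phi_v(y)}$. Hence
\begin{equation}\label{fiber}
\int_{\CC^\ell}w(\Psi_v(z,y))\,\omega(z)=c_p\,e^{-\phi_v(y)} .
\end{equation}
Berndtsson's version of Pr\'ekopa's theorem \cite{B98} says that $-\log\int_{\RR^\ell}e^{-\Phi(\xi,y)}d\xi$ is psh or $\equiv-\infty$ whenever $\Phi(\re\zeta,y)$ is psh in $(\zeta,y)$. Applied to \eqref{fiber} in the variables $\xi_i=\log|z_i|^2$, it shows that $\phi_v$ is psh or $\equiv-\infty$.

A change of adapted coordinates, conjugated by $\delta_t$, converges to the induced transition map of the bundle $\bigoplus\OO(E_i)|_S$. So $\Psi_v$ is a function on this bundle, and $\nu_v$ and $\JJ(\phi_v)$ are globally defined on $S$. If a smooth function $\rho$ is added to $\Psi$, then $\rho\circ q|_S$ is added to $\Psi_v$ and $\phi_v$. This defines these objects for quasi-psh $\Psi$.

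The measure $\nu_v$ has positive density almost everywhere, and $q:S\to q(S)$ is generically a submersion. Therefore $q_*\nu_v$ charges every nonempty open subset of $q(S)$, and it charges no Lebesgue null set of $q(S)$.

Let $T^R_t=\{\,|\log|z_i|^2+t\alpha_i|<R\text{ for all }i\,\}=\delta_t(T_0^R)$.

\begin{lemma}\label{rescale}
Let $\Psi$ be psh and let $v$ be an lc place over $X_0$.
\begin{enumerate}
\item Let $\chi\ge0$ be continuous with compact support in an adapted chart. Then $\lim_{t\to\infty}\int_{T^R_t}\chi\,q^*\kappa_t$ exists, and it increases to $c_p\int_S\chi\,d\nu_v$ as $R\to\infty$.
\item For $0\le\chi\in C_c(X_0)$ we have $\liminf_{t\to\infty}\int\chi\,d\kappa_t\ge c_p\int\chi\,d(q_*\nu_v)$.
\item If $v'$ is another lc place over $X_0$ and $v(h)\neq v'(h)$ for some $h\in\OO(X_0)$, then (2) holds with $q_*\nu_v+q'_*\nu_{v'}$ in place of $q_*\nu_v$.
\end{enumerate}
\end{lemma}

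\begin{proof}
After the substitution $\delta_t$, the integral in (1) becomes
$$\int_{T^R_0}\big((\chi\gamma|j|^2)\circ\delta_t\big)\,w(\Psi^{(t)})\,\omega\,d\lambda(y).$$
The integrand is bounded, and $w(\Psi^{(t)})\to w(\Psi_v)$ in measure by Lemma \ref{tangent}. So (1) follows from \eqref{fiber}, and (2) follows by a partition of unity on $X'$.

For (3), say $v(h)<b<v'(h)$, and let $\Sigma_t=\{|h|^2>e^{-bt}\}$. Since the $\alpha_i$ are independent, $e^{tv(h)}|h\circ q\circ\delta_t|^2$ converges to a single term $|h_\beta(y)z^\beta|^2$, which is nonzero almost everywhere. Thus $\mathbf 1_{\Sigma_t}\circ q\circ\delta_t\to1$ almost everywhere, and the proof of (2) applies to the integral over $\Sigma_t$ alone. In the same way, the proof of (2) for $v'$ applies to the integral over the complement of $\Sigma_t$. Add the two inequalities.
\end{proof}

\section{$L^2$ estimates and the existence of the Ohsawa measure}

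In this section $\Psi$ need not be lc. Our \emph{local setting} is as follows: $dV=d\lambda$, the function $\Psi<0$ is psh near the closure of a ball $\Omega_1\subset\CC^n$, and $1<p<p'$ are such that $\JJ(p'\Psi)=\JJ(\Psi)$ on $\Omega_1$. For $\Omega\subset\Omega_1$ we write $\|F\|^2_{t,\Omega}=\int_\Omega|F|^2d\kappa_t$. For $t\ge0$ we have
\begin{equation}\label{crude}
\|F\|^2_{L^2(\Omega)}\le e^{(p-1)t}\|F\|^2_{t,\Omega}.
\end{equation}
If $f\in L^2(\Omega)$ and $V(t)=\int_{\Omega\cap\{\Psi<-t\}}|f|^2d\lambda$, then $\|f\|^2_{t,\Omega}=e^t\int_0^\infty pe^{-pb}V(t-b)\,db$. It follows that if one of
$$\int_\Omega|f|^2d\sigma_t,\qquad e^tV(t),\qquad \|f\|^2_{t,\Omega}$$
is bounded as $t\to\infty$, then all three are. In particular, $\JJ'(\Psi)$ does not change when a bounded function is added to $\Psi$.

\subsection{Minimal extensions}
We use the following estimate of Guan and Zhou \cite{GZb}, in the weighted form of \cite[Lemma 2.1]{GM}. Let $G\subset\CC^N$ be a bounded pseudoconvex open set, let $\psi_0<0$ and $\varphi$ be psh on $G$, let $f\in\OO(G)\cap L^2$, and let $r,B>0$. If the right-hand side below is finite, there is $F\in\OO(G)$ with
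\begin{equation}\label{GZ}
\int_G|F-\theta f|^2e^{-\varphi+\max(\psi_0,-r-B)}d\lambda\le\frac1B\int_{\{-r-B<\psi_0<-r\}}|f|^2e^{-\varphi}d\lambda .
\end{equation}
Here $0\le\theta\le1$ equals $1$ on $\{\psi_0\le-r-B\}$ and $0$ on $\{\psi_0\ge-r\}$. The next lemma collects known consequences (cf. \cite{GZb,G19}).

\begin{lemma}\label{GZcor}
Let $\psi<0$ be psh on $G$ and let $f\in\OO(G)\cap L^2$. Put
$$I_B(r)=\frac1B\int_{\{-r-B<\psi<-r\}}|f|^2e^{-\psi}d\lambda,\qquad V_\psi(r)=\int_{\{\psi<-r\}}|f|^2d\lambda .$$
Each of the following inequalities holds for some $F\in\OO(G)$ with $F-f\in H^0(G,\JJ(\psi))$:
\begin{enumerate}
\item[(a)] $(1-c)\int_G|F|^2e^{-c\psi}d\lambda\le\liminf_{r\to\infty}I_B(r)$, for given $0\le c<1$ and $B>0$;
\item[(b)] $\int_G|F|^2d\lambda\le\liminf_{r\to\infty}e^rV_\psi(r)$;
\item[(c)] $\int_G|F|^2d\lambda\le8e^rV_\psi(r)$, for given $r>0$.
\end{enumerate}
\end{lemma}

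\begin{proof}
Apply \eqref{GZ} with $\varphi=\psi$ and $\psi_0=(1-c)\psi$, multiplying $r$ and $B$ by $1-c$. The weight on the left is at least $e^{-c\psi}$, and it is also at least a constant multiple of $e^{-\psi}$. We obtain $F_r$ with $F_r-f\in H^0(G,\JJ(\psi))$ and
$$(1-c)\int_G|F_r-\theta_rf|^2e^{-c\psi}d\lambda\le I_B(r),\qquad \int_G|\theta_rf|^2d\lambda\le V_\psi(r).$$
Since $V_\psi(r)\to0$, (a) follows from Montel's theorem and Fatou's lemma. Taking $c=0$ and $B=1$ gives (c), because $I_1(r)\le e^{r+1}V_\psi(r)$ and $(1+\sqrt e)^2<8$.

If $I_B\ge L$ on $[r,\infty)$, summing over consecutive shells gives $e^rV_\psi(r)\ge LB/(e^B-1)$. So (b) follows from (a) with $c=0$, by letting $B\to0$ and using Montel's theorem again.
\end{proof}

\begin{proposition}\label{extend}
In the local setting, let $\Omega\subset\Omega_1$ be pseudoconvex, let $f\in\OO(\Omega)\cap L^2$, and let $t\ge0$. There is $F\sim f$ on $\Omega$ with
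$$\|F\|^2_{t,\Omega}\le\liminf_{r\to\infty}\|f\|^2_{r,\Omega}.$$
For each $r\ge t$ there is also $F\sim f$ with $\|F\|^2_{t,\Omega}\le8\|f\|^2_{r,\Omega}$.
\end{proposition}

\begin{proof}
Put $\psi(z,\zeta)=\Psi(z)+t+\frac1p\log|\zeta|^2$ and $G=\{z\in\Omega,\ |\zeta|<1,\ \psi<0\}$. For $r\geq0$, the fiber of $\{\psi<-r\}$ over $z$ is a disc about $0$ of area $\pi w(\Psi(z)+t+r)$. Hence $e^{t+r}V_\psi(r)=\pi\|f\|^2_{t+r,\Omega}$.

Let $\widetilde F$ be given by Lemma \ref{GZcor} (b) or (c), and put $F=\widetilde F(\cdot,0)$. The submean inequality in $\zeta$ gives $\pi\|F\|^2_{t,\Omega}\le e^t\int_G|\widetilde F|^2d\lambda$. It also gives $F\sim f$, since $|\widetilde F-f|^2e^{-\Psi}$ is integrable near each point $(z,0)$.
\end{proof}

The next statement goes in the opposite direction, with no loss in the constant.

\begin{proposition}\label{compare}
In the local setting, let $\Omega\subset\Omega_1$ be open and let $f\in\OO(\Omega)\cap L^2$. Suppose that for every large $t$ there is $F_t\sim f$ on $\Omega$ with $\|F_t\|^2_{t,\Omega}\le M$. Then
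$$\limsup_{t\to\infty}\|f\|^2_{t,K}\le M$$
for every compact $K\subset\Omega$. In particular, $f$ is a section of $\JJ'(\Psi)$ on $\Omega$.
\end{proposition}

\begin{proof}
The $L^2$ sections of $\JJ(\Psi)=\JJ(p'\Psi)$ on $\Omega$ form a Hilbert space. On it, the seminorm $(\int_K|H|^2e^{-p'\Psi}d\lambda)^{1/2}$ is finite, and it is lower semicontinuous by Fatou's lemma. By Baire's theorem it is bounded:
\begin{equation}\label{baire}
\int_K|H|^2e^{-p'\Psi}d\lambda\le C_K\|H\|^2_{L^2(\Omega)}\qquad\text{for all }H\sim0 .
\end{equation}
Apply this to $H=F_t-f$ and use \eqref{crude}. For fixed $b\ge0$ we get
$$e^t\int_{K\cap\{\Psi+t<b\}}|F_t-f|^2d\lambda\le Ce^{t}\,e^{p'(b-t)}\,e^{(p-1)t}=Ce^{p'b}e^{-(p'-p)t}\longrightarrow0 .$$
By the triangle inequality,
\begin{equation}\label{trunc}
\limsup_{t\to\infty}\int_{K\cap\{\Psi+t<b\}}|f|^2d\kappa_t\le M .
\end{equation}
The case $b=0$ shows that $V(t)=\int_{K\cap\{\Psi<-t\}}|f|^2d\lambda\le C'e^{-t}$ for all real $t$. Therefore
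$$\int_{K\cap\{\Psi+t\ge b\}}|f|^2d\kappa_t\le e^t\int_b^\infty pe^{-p\eta}V(t-\eta)\,d\eta\le C'c_p\,e^{-(p-1)b}.$$
Add this to \eqref{trunc} and let $b\to\infty$.
\end{proof}

\subsection{Existence of the limit}

\begin{proof}[\textbf{Proof of Theorem \ref{exist}}]
(1) We begin in the local setting, with $f$ a section of $\JJ'(\Psi)$ near $\overline\Omega_1$. The measures $|f|^2\kappa_t$ have bounded mass on $\Omega_1$. Let $\kappa'$ and $\kappa''$ be two weak limit points. For each ball $\Omega\Subset\Omega_1$, Propositions \ref{extend} and \ref{compare} give
$$\kappa'(\Omega)\le\liminf_{r\to\infty}\|f\|^2_{r,\Omega}\le\kappa''(\overline\Omega).$$
Varying the radius and exchanging the roles of $\kappa'$ and $\kappa''$, we see that they agree on closed balls. So they are equal, by the Besicovitch covering theorem. This defines a measure $\mu_f$ such that
\begin{equation}\label{kappa}
|f|^2\kappa_t\longrightarrow c_p\,\mu_f\quad\text{weakly}.
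\end{equation}

Next let $m_t$ be the image of $|f|^2e^{-\Psi}d\lambda$ under $z\mapsto(z,\Psi(z)+t)\in\Omega_1\times\RR$. The masses $m_t(\Omega_1\times[\eta,\eta+1])$ are bounded uniformly in $t$ and $\eta$. Put $k(\eta)=e^\eta w(\eta)$. This function decays exponentially at both ends and has integral $c_p$. For $\chi\in C_c(\Omega_1)$ and $b\in\RR$,
$$\int\chi(z)\,k(\eta+b)\,dm_t=\int\chi|f|^2d\kappa_{t+b}\longrightarrow c_p\int\chi\,d\mu_f .$$
Let $m$ be a weak limit point of $m_t$, and let $m_\chi$ be the projection of $\chi m$ to $\RR$. Then $\int k(\eta+b)\,dm_\chi(\eta)=c_p\int\chi\,d\mu_f$ for all $b$. Now $(1-\partial)(p-1+\partial)k$ is $p$ times the Dirac mass at $0$. Applying this operator in the variable $b$ gives $m_\chi=(\int\chi\,d\mu_f)\,d\eta$. Hence
\begin{equation}\label{joint}
m_t\longrightarrow\mu_f\otimes d\eta .
\end{equation}
Testing against $\chi(z)\mathbf 1_{(-1,0)}(\eta)$ gives $|f|^2\sigma_t\to\mu_f$.

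If $\Psi$ is replaced by $\Psi+\rho$ with $\rho$ smooth, then $m_t$ is replaced by the image of $e^{-\rho}m_t$ under $(z,\eta)\mapsto(z,\eta+\rho(z))$. So \eqref{joint} persists, with $\mu_f$ replaced by $e^{-\rho}\mu_f$. A change of $dV$ multiplies everything by a smooth function. This proves (1) in general.

(2) Suppose that $\liminf\int_U|f|^2d\sigma_t<\infty$. We show that $f\in\JJ'(\Psi)_x$. On a small ball $\Omega$ about $x$, write $\Psi$ as a negative psh function plus a smooth function of oscillation less than $1/2$. Each shell of width $1$ for $\Psi$ contains a shell of width $1/2$ for the psh part. So we may work in the local setting and assume that $L=\liminf I_{1/2}(r)$ is finite on $\Omega$.

For each $c\in[\frac12,1)$, Lemma \ref{GZcor} (a) gives $F\sim f$ with $\int_\Omega|F|^2e^{-c\Psi}d\lambda\le L/(1-c)$. Let $K\subset\Omega$ be a closed ball about $x$. By \eqref{baire} applied to $F-f$, we get $\int_K|f|^2e^{-c\Psi}d\lambda\le C/(1-c)$ with $C$ independent of $c$. By Fubini's theorem,
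$$(1-c)\int_0^\infty\|f\|^2_{r,K}\,e^{-(1-c)r}dr\le(1-c)\Big(\frac1c+\frac1{p-c}\Big)\int_K|f|^2e^{-c\Psi}d\lambda .$$
The right-hand side stays bounded as $c\to1$, so $\liminf_r\|f\|_{r,K}<\infty$. Propositions \ref{extend} and \ref{compare}, on the interior of $K$, give $f\in\JJ'(\Psi)_x$.

(3) We adapt Nadel's proof of the coherence of $\JJ(\Psi)$. In the local setting, let $\mathcal I$ be the sheaf generated by $H^0(\Omega_1,\JJ'(\Psi))$. It is coherent, and it contains $\JJ(\Psi)$ by Cartan's Theorem A. Take $x\in\Omega_1$, $f\in\JJ'(\Psi)_x$ and $N\ge1$.

Let $\chi$ be a cut-off function equal to $1$ near $x$, supported where $\|f\|_r$ stays bounded. Solve $\overline\partial u=f\,\overline\partial\chi$ by H\"ormander's theorem with the psh weight
$$p\max(\Psi+r,0)-r+(n+N)\log|z-x|^2 .$$
Then $H_r=\chi f-u$ is holomorphic on $\Omega_1$, $H_r-f\in\mathfrak m_x^N$, and $\|H_r\|^2_{r,\Omega_1}\le C$ with $C$ independent of $r\ge0$.

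For integers $0\le t\le r$, Proposition \ref{extend} gives $H_{t,r}\sim H_r$ with $\|H_{t,r}\|^2_{t,\Omega_1}\le8C$. Along a diagonal subsequence $r\to\infty$, each $H_{t,r}$ converges to some $F_t$. We have
$$F_t\sim F_0,\qquad\|F_t\|^2_{t,\Omega_1}\le8C,\qquad F_0-f\in\mathfrak m_x^N+\JJ(\Psi)_x .$$
For non-integer $t$ use $F_{\lceil t\rceil}$, at the cost of a factor $e^p$. By Proposition \ref{compare}, $F_0$ is a section of $\JJ'(\Psi)$ on $\Omega_1$. Thus $f\in\mathcal I_x+\mathfrak m_x^N$ for all $N$, and Krull's theorem gives $f\in\mathcal I_x$.
\end{proof}

\section{Proofs of the main results}

Until the proof of Corollary \ref{volume}, $(X,\Psi)$ is lc. The limit $\mu_f$ and the residue measures transform in the same way when a smooth function is added to $\Psi$ or $dV$ is changed. So near any given point we may work in the local setting.

\begin{proposition}\label{key}
Let $\Omega\Subset\Omega_1$ be a ball such that $Y\cap\Omega$ is a nonempty connected submanifold. Let $v$ be an lc place over an open set containing $\overline\Omega_1$, whose center is a component of $Y$ meeting $\Omega$. Let $f$ be holomorphic near $\overline\Omega$ with
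$$M:=c_p\int_\Omega|f|^2d(q_*\nu_v)<\infty .$$
Then for every large $t$ there is $F_t\sim f$ on $\Omega$ with $\|F_t\|^2_{t,\Omega}\le M$.
\end{proposition}

\begin{proof}
\emph{Step 1: the domains.} Choose $x'\in S\cap q^{-1}(\Omega)$ that lies on no component of $D$ other than the $E_i$, and at which $q:S\to q(S)$ is a submersion. There is an open set $W\subset q^{-1}(\Omega)$ containing $x'$ with these properties:
\begin{itemize}
\item $W$ is Stein, and it is the complement of a hypersurface in $q^{-1}(\Omega)$;
\item $W$ meets no other component of $D$, and $W\cap\bigcap E_i=W\cap S$;
\item each $E_i\cap W$ is the divisor of a function $z_i\in\OO(W)$.
\end{itemize}
To construct it, let $L$ be $q$-ample. By the relative Serre theorem, for large $m$ there are sections $s_0$ of $L^m$ and $s_i$ of $L^m(-E_i)$ over a neighborhood of $q^{-1}(\overline\Omega)$, none of them zero at $x'$. Put $z_i=s_i/s_0$. The zeros of these sections, the other components of $D$, and $\bigcap E_i\setminus S$ form an analytic set missing $x'$. Take a section of a relatively very ample power of $L$ that vanishes on this set but not at $x'$. Let $W$ be its nonvanishing locus in $q^{-1}(\Omega)$. Then $W$ embeds as a closed submanifold of some $\Omega\times\CC^N$, so it is Stein.

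Through $q$, we identify $W^*=W\setminus\bigcup E_i$ with the complement in $\Omega$ of a nowhere dense analytic set. Let $\Lambda$ be a continuous psh exhaustion function of $W$, and put
$$G^R_t=\{\Lambda<R\}\cap T^R_t\subset W^* .$$
For fixed $t$, these sets increase to $W^*$ as $R\to\infty$. For fixed $R$, they lie in the compact set $\{\Lambda\le R\}$ and approach $S$ as $t\to\infty$. So Lemma \ref{rescale} (1) and a partition of unity give
\begin{equation}\label{small}
\limsup_{t\to\infty}\|f\|^2_{t,G^R_t}\le M .
\end{equation}
Let $\mathcal H^R_t$ be the Hilbert space of holomorphic functions on $G^R_t$ with the norm $\|\cdot\|_{t,G_t^R}$.

\emph{Step 2: the functionals.} Fix an adapted chart $\{|z_i|<\epsilon\}\times U\Subset W$ at $x'$ on which \eqref{lcplace} holds. There are $t_0>0$ and $R_0$ such that, for $t>t_0$ and $R>R_0$, the set $\delta_t(T^1_0)$ over $U$ lies in this chart and in $G^R_t$. For $y\in U$ and $\re\tau>t_0$ define
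$$\xi_{\tau,y}(F)=\int_{\mathbf T}F(\delta_\tau(\vartheta,y))\,d\vartheta,$$
where $d\vartheta$ is the Haar probability measure. This functional depends only on $t=\re\tau$. If $F$ is holomorphic on all of $\Omega$, then $\xi_{\tau,y}(F)=F(q(0,y))$.

Fix $R>R_0$ and a finite linear combination $\xi_\tau=\sum_kb_k\,\xi_{\tau,y_k}$. The number $\xi(f):=\xi_\tau(f)$ is independent of $\tau$. Let $N(\tau)$ be the norm of $\xi_\tau$ on $\mathcal H^R_{\re\tau}$. On $T^1_0$ over $U$, the functions $\Psi^{(t)}$ are uniformly bounded above and $(\gamma|j|^2)\circ\delta_t$ is uniformly bounded away from $0$. The submean inequality therefore gives
$$|\xi_t(F)|^2\le C\int_{T^1_0}|F\circ\delta_t|^2d\lambda\le C'\|F\|^2_{t,G^R_t}.$$
So $N$ is bounded on $\{\re\tau>t_0\}$.

\emph{Step 3: convexity.} Assume $\xi(f)\ne0$, so that $N>0$. We claim that $\log N$ is subharmonic. This is a form of Berndtsson's theorem \cite{B06}, and we prove it by the method of \cite{GZc}. Upper semicontinuity follows from Montel's theorem and Fatou's lemma.

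The open set $\mathcal G=\{(x,\tau):\re\tau>t_0,\ x\in G^R_{\re\tau}\}$ is pseudoconvex, and the weight $p\max(\Psi+\re\tau,0)-\re\tau$ is psh on it. Let $\Delta$ be a small disc centered at $\tau_0$. Choose $F\in\mathcal H^R_{\re\tau_0}$ of norm $1$ with $\xi_{\tau_0}(F)=N(\tau_0)$. The optimal Ohsawa--Takegoshi theorem \cite{Bl,GZc} extends $F$ to a holomorphic function $\widetilde F$ on the part of $\mathcal G$ over $\Delta$, such that the mean of $\|\widetilde F(\cdot,\tau)\|^2$ over $\Delta$ is at most $1$. The function $\tau\mapsto\xi_\tau(\widetilde F(\cdot,\tau))$ is holomorphic, and
$$\log N(\tau)\ge\log|\xi_\tau(\widetilde F(\cdot,\tau))|-\log\|\widetilde F(\cdot,\tau)\| .$$
Averaging over $\Delta$ and using Jensen's inequality proves the claim.

Thus $\log N(t)$ is convex and bounded above, hence nonincreasing. For $r\ge t>t_0$ we get $|\xi(f)|\le N(r)\|f\|_{r,G^R_r}\le N(t)\|f\|_{r,G^R_r}$. By \eqref{small},
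\begin{equation}\label{dual}
|\xi(f)|\le\sqrt M\,N(t).
\end{equation}
This is trivially true when $\xi(f)=0$.

\emph{Step 4: the extension.} Fix $t>t_0$. Since \eqref{dual} holds for all linear combinations, the Hahn--Banach theorem gives $F^R\in\mathcal H^R_t$ of squared norm at most $M$ with $\xi_{t,y}(F^R)=f(q(0,y))$ for all $y\in U$.

As $R\to\infty$, a subsequence converges locally uniformly on $W^*$ to a function $F_t$ with $\|F_t\|^2_{t,\Omega}\le M$. By \eqref{crude}, $F_t$ is $L^2$, so it extends holomorphically to $\Omega$. Then $F_t(q(0,y))=\xi_{t,y}(F_t)=f(q(0,y))$ for all $y\in U$. These points fill a set with nonempty interior in the connected manifold $Y\cap\Omega$. So $F_t=f$ on $Y\cap\Omega$, that is, $F_t\sim f$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{formula}}]
Suppose that $f\in\JJ'(\Psi)_x$. By Lemma \ref{rescale} (2) and \eqref{kappa}, we have $\mu_f\ge|f|^2(q_Z)_*\nu_Z$ for each $Z$. These measures are mutually singular, so
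\begin{equation}\label{lower}
\mu_f\ge|f|^2\mu\quad\text{near }x .
\end{equation}
In particular $|f|^2\mu$ is finite near $x$.

Conversely, let $M=c_p\int_\Omega|f|^2d\mu<\infty$ for a small ball $\Omega$ about $x$. It suffices to find, for all large $t$, some $F_t\sim f$ with $\|F_t\|^2_{t,\Omega}\le M$. Indeed, Proposition \ref{compare} then gives $f\in\JJ'(\Psi)$ on $\Omega$ and $\mu_f(\Omega)\le\int_\Omega|f|^2d\mu$, so that \eqref{lower} is an equality.

If $x\notin Y$, take $F_t=0$. If $x\in Y_{\rm reg}$, apply Proposition \ref{key} in coordinates in which $Y$ is linear. This proves the theorem on $X\setminus Y_{\rm sing}$.

Now let $x\in Y_{\rm sing}$. Choose $g\in\OO(\Omega)$ that vanishes on $Y_{\rm sing}$ but on no irreducible component of $Y\cap\Omega$. Exhaust $\Omega\setminus\{g=0\}$ by relatively compact pseudoconvex open sets $G_k$. By the case already proved, $\limsup_r\|f\|^2_{r,G_k}\le M$. Proposition \ref{extend} gives $F_{t,k}\sim f$ on $G_k$ with $\|F_{t,k}\|^2_{t,G_k}\le M$. Let $F_t$ be a limit point as $k\to\infty$. It is $L^2$, so it extends to $\Omega$. It equals $f$ on $Y\setminus\{g=0\}$, hence on $Y\cap\Omega$. So $F_t\sim f$, as required.
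\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{infinite}}]
Let $v,v'$ be lc places over $X_0$ with the same center $Z_0\subset Z$ and with $v(h)\ne v'(h)$. Suppose that some nonempty open subset of $Z$ has finite measure. By Theorem \ref{formula}, the zero set of $\JJ'(\Psi)$ does not contain $Z$. By Theorem \ref{exist} (3) this zero set is analytic, so it meets $Z$ in a nowhere dense set. Hence $1\in\JJ'(\Psi)_x$ for some $x\in Z_0\cap Y_{\rm reg}$.

Let $\Omega$ be a small ball about $x$, in coordinates in which $Y$ is linear. Lemma \ref{rescale} (3) and \eqref{kappa} give
$$q_*\nu_v(\Omega)+q'_*\nu_{v'}(\Omega)\le\mu_1(\Omega)<\infty .$$
On the other hand, Propositions \ref{key} and \ref{compare} give $\mu_1(\Omega)\le q_*\nu_v(\Omega)$. So $q'_*\nu_{v'}(\Omega)=0$, which is impossible since $\Omega$ meets the center of $v'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
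By Theorem \ref{formula}, for an open set $U$ we have
$$\int_U|s|^2dV[\Psi]=\sum_Z\int_{S_Z\cap q_Z^{-1}(U)}|s\circ q_Z|^2d\nu_Z .$$
Since each $q_Z$ is proper, (1) and (2) are equivalent.

Assume (1). By Theorem \ref{infinite}, $s$ vanishes on every maximal lc center with non-unique lc places. Let $C$ be a non-maximal lc center, and suppose that $s(x)\ne0$ for some $x\in C$. Then $\mu$ is finite near $x$.

On a small ball $\Omega$ about $x$, choose a holomorphic function $h$ with $|h|<1$ that vanishes on $C$ but on no component of $Y\cap\Omega$. Each $|j_Z|^2e^{-\phi_Z}$ is locally integrable along the compact set $S_Z\cap q_Z^{-1}(x)$. By strong openness and H\"older's inequality, after shrinking $\Omega$ there is $\epsilon>0$ with
$$L:=\int_\Omega|h|^{-2\epsilon}d\mu<\infty .$$
Put $\psi=\Psi+\epsilon\log|h|^2$. Outside $\{h=0\}$ it differs from $\Psi$ by a smooth function, so its Ohsawa measure there is $|h|^{-2\epsilon}\mu$.

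Fix $c\in(0,1)$. Apply Lemma \ref{GZcor} (a), with $f=1$ and $B=1$, on relatively compact pseudoconvex open sets exhausting $\Omega\setminus\{h=0\}$. Pass to the limit as in the proof of Theorem \ref{formula}. We obtain $F\in\OO(\Omega)$ with $F=1$ on $Y\cap\Omega$ and
$$\int_\Omega|F|^2e^{-c\psi}d\lambda\le\frac L{1-c}.$$
Since $F(x)=1$, the function $e^{-c\psi}$ is integrable near $x$. This holds for every $c<1$. Hence every prime divisor $E$ with center $C$ satisfies $A(E)\ge E(\psi)\ge E(\Psi)+\epsilon$. This contradicts the assumption that $C$ is an lc center.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{volume}}]
Put $\Psi=c\varphi$ and $V(t)=\operatorname{Vol}(B\cap\{\Psi<-t\})$. If $1\notin\JJ'(\Psi)_0$, then $e^{t+1}V(t)\ge\sigma_t(B)\to\infty$ by Theorem \ref{exist} (2).

Otherwise $e^tV(t)$ is bounded for small $B$, so $\Psi$ is lc near $0$. By strong openness $0\in Y$, so $\mu(B)>0$. For small $B$, the set $\partial B\cap Y$ is Lebesgue null in each component of $Y$, so $\mu(\partial B)=0$. Testing \eqref{joint} against $\mathbf 1_B(z)\,e^\eta\,\mathbf 1_{\{\eta<0\}}$ gives $e^tV(t)\to\mu(B)$.
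\end{proof}

\begin{remark}\label{recover}
Suppose that $\Psi$ has analytic singularities and that $Z$ has a unique lc place, a divisor $E$ on a log resolution $q$. Up to bounded factors, $\nu_Z=\prod_k|y_k|^{2b_k-2}d\lambda(y)$. Here the $b_k=A(E_k)-E_k(\Psi)\ge0$ correspond to the other components $E_k$ of $D$ that meet $E$. If $b_k=0$, each component of $E\cap E_k$ maps onto an lc center, which is non-maximal by uniqueness. So (3) implies (2) in Theorem \ref{main}, and we recover the equivalence proved in \cite{K21}.
\end{remark}

\begin{example}\label{any}
Let $u$ be any psh function on a domain $U\subset\CC^{n-1}$, or let $u\equiv-\infty$. On $\{|z|<1\}\times U$ put
$$\Psi(z,y)=\log|z|^2+\max\Big(-\sqrt{-\log|z|^2},\ u(y)\Big).$$
Near $\{z=0\}$ we have $\Psi=(1+o(1))\log|z|^2$, so $\Psi$ has the same valuations as $\log|z|^2$. The pair is therefore lc, its only lc center is $Y=\{z=0\}$, and its only lc place is this divisor. So condition (3) of Theorem \ref{main} holds for every $s$.

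However, $\Psi_v=\log|z|^2+u(y)$, and so $dV[\Psi]=\pi e^{-u}d\lambda$ for $dV=d\lambda$. The locally $L^2$ functions are exactly the sections of $\JJ(u)$.
\end{example}

\begin{example}
On $\CC^2$, let $\Psi=\max(\alpha_1^{-1}\log|z_1|^2,\ \alpha_2^{-1}\log|z_2|^2)$, where $\alpha_1,\alpha_2>0$ are irrational and $\alpha_1+\alpha_2=1$. The monomial valuation $v$ with weights $\alpha$ is an lc place, and $\Psi_v=\Psi$. So $dV[\Psi]$ is $\pi^2$ times the Dirac mass at $0$. By Theorem \ref{infinite} there is no other lc place. Thus a finite Ohsawa measure need not come from any divisor.
\end{example}

\end{document}
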